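\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}
\newtheorem{Def}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\Fol}{\mathcal{F}^{\e}}
\newcommand{\Bd}{B_{\delta_0}}
\newcommand{\Ed}{E_{\delta_0}}
\newcommand{\Dr}{\overline{\mathbb{D}}_r}
\newcommand{\id}{\mathrm{id}}

\title[A Short Proof of Rapid Evolution]{A Short Proof of the Rapid
Evolution of Complex Limit Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A polynomial perturbation $dH+\e\omega$ of an exact one-form in
$\C^2$ may have complex limit cycles that wind $m>1$ times along a
loop on a level curve of $H$. Dimitrov showed that, as $\e$ moves
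towards $0$, such a cycle must leave a prescribed large fibred domain
or change its homotopy type there. We give a short, self-contained
proof, which includes the construction of the non-local Poincar\'e
map. The cycle is parametrized by a Riemann surface spread over the
$\e$-plane, and a telescoping identity shows that this surface has no
point over $\e=0$.
\end{abstract}

\maketitle

\section{Introduction}

Hilbert's 16th problem concerns the limit cycles of polynomial vector
fields in the real plane; see \cite{I}. Petrovskii and Landis
\cite{PL} proposed to study these cycles in the complex domain, by
continuing them with respect to the coefficients of the equation. We
consider this continuation for the foliations of $\C^2$ tangent to
\begin{equation}\label{family}
\ker(dH+\e\omega),
\end{equation}
where $H$ is a polynomial, $\omega$ is a polynomial one-form, and $\e$
is a complex parameter.

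\begin{Def}
A marked cycle $(\Delta,q)$ consists of a point $q$ and a nontrivial
class $\Delta$ in the fundamental group, based at $q$, of the leaf
through $q$. The loops in $\Delta$ are its representatives.
\end{Def}

For $\e=0$ the leaves are the level curves of $H$. A loop $\delta_0$
on one of them gives a Poincar\'e map $P_\e$ with $P_0=\id$, and an
orbit of exact period $m$ gives an \emph{$m$-fold cycle}. This is a
\emph{limit cycle} if its base point is an isolated fixed point of
$P_\e^m$. The $1$-fold limit cycles produced by Pontryagin's criterion
\cite{Po} converge to a loop on a level curve as $\e\to0$. Ilyashenko
asked what happens when $m>1$. Dimitrov \cite{D1} answered that the
cycle then escapes from a large domain or changes its homotopy type in
it, and called this \emph{rapid evolution}. Multi-fold limit cycles
are constructed in \cite{D1,D2}; we do not return to their existence.

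We reprove the rapid evolution theorem \cite[Theorem 3]{D1}, together
with the theorem on the Poincar\'e map on which it rests
\cite[Theorem 2]{D1}. The earlier proofs known to us are the one in
\cite{D1} and its version for a single family in \cite{D2}. In
\cite{D1} the orbit is followed through nested domains by repeated
Weierstrass preparation. Then $P_\e$ and $P_\e^m$ are expanded in $\e$
and their fixed points are counted by Rouch\'e's theorem. We replace
all this by one observation: near $\e=0$ the displacement of $P_\e^m$
is the displacement of $P_\e$ times a factor close to $m$. The
identity theorem and path lifting do the rest. The preparation is also
shorter. The Poincar\'e map is the time-one map of a differential
equation, and the topology reduces to one conjugacy question in a free
group.

Several ingredients come from earlier work. The flat model of the
fibration, the passage to a covering, the transverse complex
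structure, and the alternative between leaving the domain and crossing
a cut are Dimitrov's. The factorization of the displacement is a
one-dimensional form of a computation of Shub and Sullivan \cite{SS},
in the spirit of Yorke's lower bound for periods \cite{Y}.
Lemma~\ref{twist} on Dehn twists is known; compare
\cite[Proposition 20]{G}. No statement of \cite{D1,D2} is used in the
proofs.

\section{Main Results}

\subsection{Preliminaries}\label{prelim}

The setting is that of \cite{D1}. The polynomial $H$ has degree $n+1$
and $n^2$ nondegenerate critical points with distinct values
$a_1,\dots,a_{n^2}$, and its level curves are transverse to the line
at infinity. Put $B=\C\setminus\{a_1,\dots,a_{n^2}\}$ and
$E=H^{-1}(B)$, and write $E(V)=H^{-1}(V)$ for $V\subset B$. Let $\Fol$
be the foliation \eqref{family} restricted to $E$.

Fix $u_0\in B$ and disjoint cuts $l_j$ from $a_j$ to $\infty$ that
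miss $u_0$. Let $\gamma_j$ be a loop at $u_0$ that crosses $l_j$ once
and meets no other cut. These loops freely generate
$\Gamma=\pi_1(B,u_0)$. We use the following classical facts
\cite{AGV,IY}. The map $H:E\to B$ is a smooth locally trivial bundle.
Its fibre $S=H^{-1}(u_0)$ is a connected punctured surface, so
$\pi_1(S)$ is free. The monodromy along $\gamma_j$ is isotopic to a
Dehn twist $D_j$ about a simple closed curve $\delta_j$, the vanishing
cycle.

As in \cite{D1}, fix a point $p_0\in S$ outside the supports of the
twists, and a smooth noncontractible loop $\delta_0:\R/\Z\to S$ based
at $p_0$. The loop is taken to avoid the support of $D_j$ whenever the
geometric intersection number $i(\delta_0,\delta_j)$ is zero. Put
\[
J=\{j: i(\delta_0,\delta_j)\ne0\},\qquad
\Bd=B\setminus\bigcup_{j\in J}l_j,\qquad \Ed=E(\Bd).
\]
For small $\rho>0$ let
$A(\rho)=\{u:\ |u|<1/\rho,\ |u-a_j|>\rho \text{ for all } j\}$. Fix
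$\rho_0>\rho_0'>\rho_1'>0$ and put
\[
C=A(\rho_0)\cap\Bd,\qquad C'=A(\rho_0')\cap\Bd,\qquad A'=A(\rho_1').
\]

\begin{Def}
A loop is $\delta_0,m$-fold vertical, or briefly vertical, if it lies
in $\Ed$ and is freely homotopic to $\delta_0^m$ in $\Ed$.
\end{Def}

\subsubsection*{Transport}
Over the simply connected domain $B\setminus\bigcup_j l_j$ the bundle
is a product. The two banks of $l_j$ are glued by a family of
diffeomorphisms of $S$ isotopic to $D_j$. This family is parametrized
by a contractible set, so it can be deformed to the constant family
$D_j$. We absorb the deformation into the product structure near one
bank. Points of the fibres can now be transported along paths in $B$.
The transport depends only on the homotopy class of the path, and along
$\gamma_j$ it equals $D_j$. Every $D_j$ fixes $p_0$, so the transport
of $p_0$ is a smooth section $s:B\to E$.

Let $\pi:(X,\hat u_0)\to(B,u_0)$ be the covering that corresponds to
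the subgroup
\[
\Gamma_0=\pi_1(\Bd,u_0)=\langle\gamma_j: j\notin J\rangle .
\]
The components of $\pi^{-1}(\Bd)$ will be called \emph{sheets}. The
\emph{main sheet} $X_0\ni\hat u_0$ projects homeomorphically onto
$\Bd$, and we regard $C$ and $C'$ also as subsets of $X_0$. The closure
of $X_0$ is obtained by adding the two banks of each cut $l_j$,
$j\in J$. Hence $C$ and $C'$ have compact closures in $X$. Let $K$ be
the closure of $C$.

Transport along $\Gamma_0$ fixes $\delta_0$ pointwise. The transport
of $\delta_0$ is therefore a smooth map $f:X\times\R/\Z\to E$ with
\[
H(f(z,t))=\pi(z),\qquad f(z,0)=s(\pi(z)),\qquad
f(\hat u_0,\cdot)=\delta_0 .
\]

\subsubsection*{The Poincar\'e map}
Put $\theta_\e=f^*(dH+\e\omega)$. Let $W$ be the open set of triples
$(\e,z,t)$ at which $\theta_\e$ restricts to an $\R$-linear isomorphism
$T_zX\to\C$. Since $\theta_0=d\pi$, it contains all triples with
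$\e=0$. On $W$ the condition
\begin{equation}\label{ode}
\theta_\e(\dot z+\partial_t)=0
\end{equation}
is a smooth differential equation for $z(t)$. It is $1$-periodic in
$t$, and for $\e=0$ it reads $\dot z=0$. Solutions are always required
to stay in $W$. The equation says that the path
\begin{equation}\label{path}
\lambda(t)=f(z(t),t)
\end{equation}
lies on a leaf of $\Fol$. In other words, $\lambda$ is the lift of
$\delta_0$ to that leaf.

Let $\Omega_k\subset\C\times X$ be the set of pairs $(\e,z)$ for which
the solution with $z(0)=z$ exists on $[0,k]$. It is open and contains
$\{0\}\times X$. The \emph{Poincar\'e map} is $P_\e(z)=z(1)$, and
$P_\e^k(z)=z(k)$ on $\Omega_k$. This is the map constructed in
\cite[Section 4.1]{D1}. Orbits are taken in $X$, so the map is
continued, and not restarted, across a cut. The cycle that
\emph{corresponds} to a fixed point $z$ of $P_\e^m$ is the class of the
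loop \eqref{path}, $0\le t\le m$, with base point $s(\pi(z))$.

\subsection{Main Theorems}

The first theorem is \cite[Theorem 2]{D1}.

\begin{thm}\label{poincare}
The surface $s(B)$ is embedded in $E$, passes through $p_0$, and meets
each fibre of $H$ transversally in one point. For all sufficiently
small $|\e|$ the following hold.
\begin{enumerate}
\item $\Fol$ is transverse to $s(A')$.
\item $P_\e$ induces a map $s(C')\to s(A')$, which is holomorphic for a
suitable complex structure on $s(B)$.
\item An $m$-periodic orbit in $C'$ gives a marked cycle. This cycle
has a representative in $E(A')$ that passes through the corresponding
$m$ points of $s(C')$.
\item A representative $\beta$ of this cycle is vertical if and only if
$H\circ\beta$ lies in $\Bd$ and is contractible there.
\end{enumerate}
\end{thm}

Fix $m>1$ and write $\Dr=\{|\e|\le r\}$. Call $r>0$ \emph{admissible}
if $\Dr\times K\subset\Omega_m$. As $K$ is compact, every sufficiently
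small $r$ is admissible. So is the radius used in \cite{D1}, which is
chosen there in Lemma 4.1 so that $m$ iterates are defined on $K$. A
family of marked cycles is \emph{continuous} if it has continuously
varying representatives with base points on $s(B)$.

\begin{thm}[Rapid evolution]\label{main}
Let $r$ be admissible and $\e_0\in\Dr$. Let $(\Delta,q)$ be a limit
cycle of $\mathcal F^{\e_0}$ that corresponds to a point of $C'$ of
exact period $m$ and has a vertical representative in $E(C)$. Let
$\eta$ be any embedded arc in $\Dr$ from $\e_0$ to $0$.

Then $(\Delta,q)$ extends to a continuous family of marked cycles
$(\Delta_\e,q_\e)$ of $\Fol$ over a relatively open subarc
$\sigma\ni\e_0$ of $\eta$. There is a point $\e^*\in\sigma$ such that,
for every $\e\in\sigma$ beyond $\e^*$ in the direction of $0$, the
cycle $(\Delta_\e,q_\e)$ has no vertical representative in $E(C)$.
\end{thm}

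We never shrink $r$. This matters: the proof shows that for fixed $m$
and very small $|\e|$ no orbit of exact period $m$ meets $K$, so
shrinking $r$ at will would make the statement empty.

Section~\ref{topology} decides which cycles are vertical.
Section~\ref{holomorphy} shows that the Poincar\'e map is holomorphic
and proves Theorem~\ref{poincare}. The escape of periodic orbits, which
needs no smallness assumption at all, is Proposition~\ref{escape} in
Section~\ref{evolution}. Theorem~\ref{main} follows from it.

\section{Vertical Cycles and the Cuts}\label{topology}

We first check that crossing a cut changes the free homotopy class of
$\delta_0$. This loop need not be simple, so we include a proof.

\begin{lem}\label{twist}
Let $D$ be a right or left Dehn twist about a simple closed curve
$\alpha\subset S$, and let $\delta$ be a loop with
$i(\alpha,\delta)\neq0$. Then $D(\delta)$ is not freely homotopic to
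$\delta$.
\end{lem}

\begin{proof}
Neither curve is contractible or homotopic into a puncture. So we may
take both to be closed geodesics of a complete hyperbolic metric on
$S$. Let $g$ be the deck transformation of the hyperbolic plane given
by $\delta$. Let $\alpha_i$, $i\in\Z$, be the lifts of $\alpha$ that
cross its axis, listed in order. Then $g$ shifts this sequence by some
$\ell\ge1$.

If $D(\delta)$ is freely homotopic to $\delta$, some lift $\tilde D$
commutes with $g$. It fixes both ends of the axis, so it shifts the
sequence by some $k$. Thus $F=\tilde D^{\ell}g^{-k}$ is a lift of
$D^\ell$ that preserves every $\alpha_i$. On each component of the
complement of the lifted twisting annuli, $F$ agrees with a deck
transformation. For the component between $\alpha_i$ and
$\alpha_{i+1}$, this transformation preserves two distinct geodesics
and is therefore trivial. But a lift of $D^\ell$ that is the identity
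on one side of $\alpha_0$ translates the other side by $\ell$ periods.
This is a contradiction.
\end{proof}

Call a sheet \emph{adjacent} if it contains the endpoint of the lift
from $\hat u_0$ of some $\gamma_j^{\pm1}$ with $j\in J$. Let $N$ be the
union of $\overline{X}_0$ and the adjacent sheets. Each boundary point
of $X_0$ lies on a lifted cut, with $X_0$ on one side and an adjacent
sheet on the other. Hence $N$ is a neighbourhood of $\overline{X}_0$,
and so of $K$.

\begin{lem}\label{vertical}
Let $P_\e^m(z)=z$, and let $\lambda$ be the corresponding loop.
\begin{enumerate}
\item $\lambda$ is not contractible in $E$, so it defines a marked
cycle.
\item Suppose that $H\circ\lambda$ is contractible in $B$, and let
$\beta\subset\Ed$ represent this cycle. If $z$ is in the main sheet,
then $\beta$ is vertical. If $z$ is in an adjacent sheet, then $\beta$
is not vertical.
\end{enumerate}
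\end{lem}

\begin{proof}
The homotopy sequence of the bundle and the section $s$ give
\[
\pi_1(\Ed,p_0)=\pi_1(S,p_0)\rtimes\Gamma_0\ \subset\
\pi_1(S,p_0)\rtimes\Gamma=\pi_1(E,p_0),
\]
where $\Gamma$ acts by transport.

Part (1) is clear if $H\circ\lambda$ is not contractible. If it is
contractible, then so is its lift $z(t)$ in $X$. Contracting $z(t)$ in
\eqref{path} deforms $\lambda$ to $f(z,\cdot)^m$ with the base point
fixed. The latter loop is nontrivial, because the fundamental group of
a fibre is free and injects into that of $E$.

For (2), move $z$ within its sheet to $\hat u_0$ in the first case, and
to the endpoint of the lift of $\gamma_j^{\pm1}$ in the second. Move
the base point of $\beta$ along the corresponding path in
$s(\Bd)\subset\Ed$. By the previous paragraph, $\beta$ becomes the
element $\delta_0^m$, respectively $D_j^{\pm1}(\delta_0)^m$, of
$\pi_1(\Ed,p_0)$. This settles the first case. In the second, a
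vertical $\beta$ would make $D_j^{\pm1}(\delta_0)^m$ conjugate to
$\delta_0^m$ in $\pi_1(S)\rtimes\Gamma_0$. Since $\Gamma_0$ fixes
$\delta_0$, they would be conjugate in $\pi_1(S)$. Roots in a free
group are unique, so $D_j^{\pm1}(\delta_0)$ would be conjugate to
$\delta_0$. This contradicts Lemma~\ref{twist}.
\end{proof}

\section{Holomorphy of the Poincar\'e Map}\label{holomorphy}

Put $M_t=\{(\e,z):(\e,z,t)\in W\}$ and $M=M_0=M_1$. Write
$P(\e,z)=(\e,P_\e(z))$.

\begin{lem}\label{holo}
The set $M$ has the structure of a complex surface, with charts of the
form $(\e,w)$, for which $P:\Omega_1\to M$ is holomorphic.
\end{lem}

\begin{proof}
At a point of $W$ the form $dH+\e\omega$ does not vanish at $f(z,t)$.
By the rectification theorem with parameters \cite{IY}, there is a
local holomorphic function $w(\e,p)$, $p\in E$, whose differential in
$p$ is a nowhere vanishing multiple of $dH+\e\omega$. By the definition
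of $W$, the map
\[
(\e,z)\longmapsto\bigl(\e,\,w(\e,f(z,t))\bigr)
\]
is a local chart on $M_t$. Any other such first integral is locally a
holomorphic function of $\e$ and $w$, so these charts form a
holomorphic atlas. The function $w$ is constant along the paths
\eqref{path}. Hence, for nearby $t$ and $t'$, the flow of \eqref{ode}
from $M_t$ to $M_{t'}$ is the identity in these charts. Locally, $P$ is
a composition of finitely many such maps.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{poincare}]
The first assertion holds because $s$ is a section. Since
$\overline{A'}$ is compact, transversality persists for small $\e$,
which is (1). The closure of $C'$ is compact and projects into $A'$,
and the solutions of \eqref{ode} are constant for $\e=0$. So for small
$\e$ all solutions starting in $C'$ exist on $[0,1]$ and project into
$A'$. This gives the map in (2) and, with Lemma~\ref{vertical}(1), it
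gives (3).

By Lemma~\ref{holo}, this map is holomorphic for the structure on $A'$
in which $s^*(dH+\e\omega)=du+\e s^*\omega$ has type $(1,0)$. To extend
the structure to $B$, use the form $du+\e\chi s^*\omega$, where $\chi$
is smooth, has compact support, and equals $1$ on $A'$. For small $\e$
this form is everywhere nondegenerate, and every smooth almost complex
structure on a surface is integrable. This proves (2).

If $\beta$ is vertical, projecting the homotopy by $H$ contracts
$H\circ\beta$ in $\Bd$. The converse is Lemma~\ref{vertical}(2) for the
main sheet. This proves (4).
\end{proof}

\section{Escape of Multi-Fold Cycles}\label{evolution}

\subsection{The Riemann Surface of a Periodic Orbit}

\begin{prop}\label{escape}
Let $z_0$ be an isolated fixed point of $P_{\e_0}^m$ with
$P_{\e_0}(z_0)\ne z_0$. Let $\eta:[0,1]\to\C$ be an embedded arc from
$\e_0$ to $0$. Then $z_0$ extends to a continuous family $z_\tau$,
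$0\le\tau<T$, of fixed points of $P^m_{\eta(\tau)}$, where $0<T\le1$,
such that $(\eta(\tau),z_\tau)$ eventually leaves every compact subset
of $\Omega_m$ as $\tau\to T$.
\end{prop}

\begin{proof}
By Lemma~\ref{holo}, the set $Z=\{P^m=\id\}$ is analytic in $\Omega_m$
and is given locally by one equation. Take an irreducible component of
$Z$ through $(\e_0,z_0)$. Since $z_0$ is isolated, this component is a
curve on which $\e$ is not constant. It has a normalization \cite{Ch}:
it is the image of a connected Riemann surface $R$ under a proper
holomorphic map $\nu:R\to\Omega_m$. The function $e=\e\circ\nu$ is
holomorphic and nonconstant.

\emph{The function $e$ has no zeros.} In a chart $(\e,w)$ centred at a
point with $\e=0$, write $P(\e,w)=(\e,g_\e(w))$, so that $g_0=\id$. For
$(\e,w_0)$ near the origin put $w_k=g_\e^k(w_0)$, $k\le m$. Then
$w_{k+1}-w_k=c_k(w_k-w_{k-1})$, where $c_k$ is the mean of $g_\e'$ over
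the segment $[w_{k-1},w_k]$ and is therefore close to $1$. Summing, we
get
\begin{equation}\label{telescope}
w_m-w_0=(w_1-w_0)\,(1+c_1+c_1c_2+\dots+c_1\cdots c_{m-1}).
\end{equation}
The last factor is close to $m$. So near any point with $\e=0$, every
fixed point of $P^m$ is a fixed point of $P$. If $e$ had a zero, we
would have $P\circ\nu=\nu$ on an open subset of $R$, and hence on all
of $R$. This contradicts $P_{\e_0}(z_0)\ne z_0$.

\emph{Lifting the arc.} Near any point of $R$ we have
$e=\mathrm{const}+\xi^d$ in a suitable coordinate $\xi$. As $\eta$ is
injective, a choice of $d$-th root continues any lift of $\eta$ a
little beyond that point. Take a maximal lift $\zeta$ of $\eta$ under
$e$, starting in $\nu^{-1}(\e_0,z_0)$. Its domain is relatively open in
$[0,1]$, and it omits $1$ because $e$ has no zeros. So the domain is an
interval $[0,T)$.

Suppose that $\zeta(\tau)$ had a limit point in $R$ as $\tau\to T$.
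Near that point $e=\eta(T)+\xi^d$. For each small $c>0$, the lift
cannot cross the circle $|\xi|=c$ once $\tau$ is close to $T$. So it
would converge and extend to $T$, contrary to maximality. Thus $\zeta$
eventually leaves every compact subset of $R$. Since $\nu$ is proper,
$\nu(\zeta(\tau))=(\eta(\tau),z_\tau)$ is the required family.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

Let $z_0\in C'$ be the periodic point with $q=s(\pi(z_0))$. Some
representative lies in $E(C)$, so $q\in E(C)$ and $z_0\in C\subset K$.
Take the family $z_\tau$ of Proposition~\ref{escape}, and let
$\lambda_\tau$ be the corresponding loops. By Lemma~\ref{vertical}(1)
they represent a continuous family of marked cycles that extends
$(\Delta,q)$. The loop $H\circ\lambda_0$ is contractible in $B$,
because $\Delta$ has a vertical representative. By continuity, so is
every $H\circ\lambda_\tau$.

The set $\Dr\times K$ is a compact subset of $\Omega_m$, so there is a
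last time $\tau_1<T$ with $z_{\tau_1}\in K$. Choose
$\tau_2\in(\tau_1,T)$ so that $z_\tau\in N$ for
$\tau_1\le\tau<\tau_2$. Put $\sigma=\eta([0,\tau_2))$ and
$\e^*=\eta(\tau_1)$.

Let $\tau_1<\tau<\tau_2$. If $\pi(z_\tau)\notin C$, the base point of
the cycle is outside $E(C)$, so no representative lies in $E(C)$. If
$\pi(z_\tau)\in C$, then $z_\tau$ lies in a sheet. This is not the main
sheet, because $z_\tau\notin K$. It is therefore an adjacent sheet, and
by Lemma~\ref{vertical}(2) no representative is vertical. \qed

\begin{rem}
All but finitely many cycles of the family over $\sigma$ are limit
cycles of exact period $m$. Indeed, for $0<k<m$ the equation
$P^k\circ\nu=\nu$ defines a closed discrete subset of $R$. The same is
true of the points where $\nu$ meets another component of $Z$, and only
there can the fixed point fail to be isolated.
\end{rem}

\begin{rem}
The radius can be taken independent of $m$ if one allows the cycle to
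be marked at another point of its orbit. Assume only that
$\Dr\times K\subset\Omega_1$ and that the whole initial orbit lies in
$K$. The pairs $(\e,z)\in\Dr\times K$ with $P_\e^k(z)\in K$ for $0<k<m$
form a compact subset of $\Omega_m$. Shortly after the family leaves
this set for the last time, there is an open interval of times on which
one fixed member $P^k_{\eta(\tau)}(z_\tau)$ of the orbit stays in
$N\setminus K$. The last paragraph of the proof applies to the cycle
marked at that member.
\end{rem}

\end{document}
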